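\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{result}{Result}
\newcommand{\cH}{{\cal H}}
\newcommand{\cR}{{\cal R}}
\newcommand{\db}{\partial_{\bar w}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\bf Webs and Long-Range Tails of Noncommutative\\ Plane Waves in 2+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We deform simple-pole solutions of the modified $U(n)$ sigma model in 2+1 dimensions to the Moyal plane at finite $\theta$. The holomorphic data need only have bounded charge density with mean below $1/2\pi\theta$, a threshold which is sharp for the construction. Any number of waves, lumps and resonant webs is thus allowed for every $\theta$, and their scattering data are the commutative ones. The rate at which the asymptotic state is reached, however, depends on $\theta$. For large $\theta$, Bieling's two-wave solution relaxes with a nonperturbative tail of exact order $e^{-\pi d/\theta b}$, where $d$ is the distance from the crossing. We solve the three-wave junction in closed form and find the critical $\theta$ at which this tail takes over.
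\end{abstract}

\section{Introduction}

Field theories on noncommutative spaces describe $D$-branes in a $B$-field \cite{SW}, and the integrable ones allow their nonlocality to be studied exactly. For open $N=2$ strings on $D2$-branes one obtains \cite{LPS} the Moyal deformation of Ward's modified sigma model \cite{Ward}, which can be solved by dressing \cite{LP}.
\medskip

The plane waves of the commutative model go back to Leese \cite{Leese}. Their factorized scattering is treated in \cite{Cole}, and resonances in the related four-dimensional model in \cite{LHHZ}. Bieling \cite{Bieling} constructed a noncommutative $U(2)$ solution with two perpendicular waves. He found that it factorizes at large times, with an error stated as ${\cal O}(1/t)$, and that the phase shift does not depend on the noncommutativity parameter $\theta$. Two-wave solutions were later given in 2+2 dimensions \cite{IU}, and with other angles and supersymmetry \cite{GIL}. Commutative asymptotics were also found for multi-solitons of the noncommutative KP and anti-self-dual Yang--Mills equations \cite{Paniak,Hamanaka,GHHN}. For KP, Paniak concluded that distant observers cannot detect $\theta$ by scattering. These arguments take limits of the exponentials inside star inverses, without estimates for the inverses.
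\medskip

Here we control the inverses and obtain three things. First, existence and $\theta$-independent scattering hold for a class of holomorphic data which is restricted only by a density condition and contains resonant webs of waves for all $\theta$ (Results 1 and 4). Second, $\theta$ is nevertheless visible at large times: for large $\theta$ it fixes the exact exponential rate at which the solution of \cite{Bieling} approaches its limit (Result 2). Third, the fusion of two waves into a third can be solved throughout the interaction region, and its decay rate has a sharp transition in $\theta$ (Result 3).
\medskip

Several tools are borrowed. Projecting onto holomorphic sections is the basic step of Berezin--Toeplitz quantization, and the averaging of the weight in section 3 is due to Berndtsson and Ortega-Cerd\`a \cite{BO}. A related construction of static solitons on noncommutative tori uses Gabor frames \cite{DLL}. Sums of three exponentials of Heisenberg operators were inverted with the quantum dilogarithm in \cite{KMZ}, and our ansatz in section 5 is suggested by the binomial formula of \cite{BT}. Section 6 uses the Combes--Thomas method \cite{CT}.

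We first fix notation and construct the solutions. We then study the two-wave and three-wave configurations, and finally prove factorization in general.

\section{Noncommutative modified $U(n)$ sigma model}

Let $[x,y]=i\theta$ with $\theta>0$ be represented irreducibly on $\cH$, and put $u=\frac12(t+y)$, $v=\frac12(t-y)$. The field $J(t)$ is a unitary operator on $\cH^n=\mathbb C^n\otimes\cH$ obeying
\begin{equation}\label{eom}
\partial_x(J^{-1}\partial_xJ)-\partial_v(J^{-1}\partial_uJ)=0 .
\end{equation}
We write $F_\star(X)$, $X\in\mathbb R^2$, for the Weyl symbol of an operator $F$, and $\alpha_a(F)$ for the operator with symbol $F_\star(X+a)$.
\medskip

We call $F$ \emph{regular} if $a\mapsto\alpha_a(F)$ extends to a bounded norm-holomorphic function on a ball around $0\in\mathbb C^2$. A family is \emph{uniformly regular} if one ball and one bound serve for all its members. This property is preserved by sums, products, adjoints, spatial derivatives and contour integrals. By Cauchy's estimate and the Neumann series, it is also preserved by inversion if the inverses have uniformly bounded norms.

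A regular operator has a smooth symbol with all derivatives bounded \cite{Beals}, and it preserves the domains of $x$ and $y$. If $Z$ is a real affine function of $x,y$ with unit gradient, then $e^{\kappa Z}Fe^{-\kappa Z}$ is an imaginary translate of $F$, so it is bounded for small $|\kappa|$.
\medskip

For $\Im\mu>0$ the co-moving coordinate is
\begin{equation}
w=x+\bar\mu u+\bar\mu^{-1}v,\qquad [\bar w,w]=h:=\theta\,(1+|\mu|^{-2})\Im\mu>0 .
\end{equation}
At each time we may therefore realize $\cH$ as the Fock space of entire functions with
\begin{equation}\label{norm}
\|g\|^2=\int\frac{d^2w}{\pi h}\,|g(w)|^2e^{-|w|^2/h},
\end{equation}
on which the operator $w$ acts by multiplication, and $[w,F]=-h\,\db F$. The normalized reproducing kernel $|w\rangle$ is the coherent state centred at the point $w$. The Wick symbol $\langle w|F|w\rangle$ is a Gaussian average of $F_\star$ and determines $F$.

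\section{Construction of solutions}

We begin with the dressing recursion \cite{LP,GIL}, written in terms of bounded operators. For a hermitian projector $P$ and an invertible operator $G$ put
\begin{equation}\label{dot}
\chi_{\mu,P}(\zeta)=1+\frac{\mu-\bar\mu}{\zeta-\mu}\,P,\qquad
G\cdot P=GP\,(PG^\dagger GP+1-P)^{-1}PG^\dagger .
\end{equation}
Thus $G\cdot P$ is the hermitian projector onto $G\operatorname{ran}P$. Take distinct $\mu_1,\dots,\mu_m$ in the upper half plane and regular projectors $P_k(w_k,\bar w_k)$ with
\begin{equation}\label{bps}
(1-P_k)\,\partial_{\bar w_k}P_k=0 .
\end{equation}
Define
\begin{equation}\label{dress}
\psi_0=1,\qquad \tilde P_k=\psi_{k-1}(\bar\mu_k)\cdot P_k,\qquad
\psi_k=\chi_{\mu_k,\tilde P_k}\,\psi_{k-1},\qquad J^\dagger=\psi_m(0).
\end{equation}
The norms of $\psi_{k-1}(\bar\mu_k)^{\pm1}$ are bounded in terms of the poles alone, and hence so are the inverses occurring in (\ref{dot}). It follows that $J$ is unitary and regular, uniformly in $t$.

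To check (\ref{eom}), let $L$ be $\zeta\partial_x-\partial_u$ or $\zeta\partial_v-\partial_x$, and suppose that $A=(L\psi_{k-1})\psi_{k-1}^{-1}$ is independent of $\zeta$. The residue of $(L\psi_k)\psi_k^{-1}$ at $\bar\mu_k$ is proportional to $(1-\tilde P_k)(L\tilde P_k-A\tilde P_k)$. Writing $\tilde P_k=GP_kF$ with $G=\psi_{k-1}(\bar\mu_k)$, this becomes $(1-\tilde P_k)G\,L(P_kF)$. It vanishes by (\ref{bps}), because $Lw_k=0$ at $\zeta=\bar\mu_k$. The identity $\psi_k(\zeta)\psi_k(\bar\zeta)^\dagger=1$ removes the pole at $\mu_k$ as well, so $(L\psi_k)\psi_k^{-1}$ is independent of $\zeta$. With $\psi_m=1+\Phi/\zeta+\dots$, comparison of $\zeta=0$ and $\zeta=\infty$ gives $J^{-1}\partial_uJ=\partial_x\Phi$ and $J^{-1}\partial_xJ=\partial_v\Phi$, which imply (\ref{eom}).

As in the commutative theory \cite{DT}, the order of the poles is irrelevant. Indeed, $(1-\tilde P_k)GP_k=0=(1-P_k)G^{-1}\tilde P_k$ shows that $\psi_m\chi_{\mu_k,P_k}^{-1}$ is holomorphic and invertible at $\bar\mu_k$, and hence at $\mu_k$. The quotient of the functions $\psi_m$ for two orderings is therefore entire, and it equals $1$ at infinity. Since $\chi_{\mu,P}$ is a scalar multiple of $\chi_{\bar\mu,1-P}$, the same argument lets us replace a datum $(\mu,P)$ in the lower half plane by $(\bar\mu,1-P)$. This changes $J$ by a constant phase.
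\medskip

It remains to find the projectors. Consider one pole. A commutative datum is an entire $n\times r$ matrix $T(w)$ which has rank $r$ everywhere. With ordinary products, put
\begin{equation}
q=T(T^\dagger T)^{-1}T^\dagger,\qquad
\rho=\operatorname{tr}(\db q\,\partial_wq)=\partial_w\db\ln\det T^\dagger T .
\end{equation}
Then $\db q=q(\db q)(1-q)$, and $\rho\,d^2w/\pi$ is the topological charge element. Let $\rho_R(w)$ be the mean of $\rho$ over the disc of radius $R$ around $w$. We call $q$ \emph{admissible} if, for some $M,R,\delta>0$,
\begin{equation}\label{adm}
\rho\le M,\qquad h\rho_R\le1-\delta\qquad\text{everywhere.}
\end{equation}
As $d^2w=h\,dx\,dy/2\theta$, the second condition allows on average less than one unit of charge per area $2\pi\theta$.

Let $P[q]$ be the hermitian projector onto
\[
W=\{g\in\cH^n:\ q(w)g(w)=g(w)\text{ for all }w\}.
\]
For $T=(1,e^{bw})^T$ this space is the graph of the operator $e^{bw}$, so $P[q]$ is the usual plane wave projector. For constant $q$ we have $P[q]=q$, and for constant invertible $G$
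\begin{equation}\label{cov}
P[G\cdot q]=G\cdot P[q].
\end{equation}
The space $W$ is the kernel of the Toeplitz operator
\begin{equation}\label{Q}
Q=\int\frac{d^2w}{\pi h}\,\big(1-q(w)\big)\otimes|w\rangle\langle w|,\qquad
\langle g|Q|g\rangle=\|(1-q)g\|^2 ,
\end{equation}
where the norm (\ref{norm}) is also used for nonholomorphic functions. The symbol of $Q$ is a Gaussian convolution of $1-q$, so its complex translates are bounded together with all derivatives. By the Calder\'on--Vaillancourt theorem \cite{CV}, $Q$ is regular, uniformly in $q$. We now show that $Q$ has a spectral gap.
\medskip

We use H\"ormander's theorem in the following form \cite[Ch.~VIII]{Demailly}. If a hermitian holomorphic bundle over $\mathbb C$ has curvature at least $c>0$, then every square integrable section $f$ equals $\db\xi$ for a section $\xi$ with $\int|\xi|^2\le c^{-1}\int|f|^2$. Here a factor $e^{-\phi}$ in the metric adds $\partial_w\db\phi$ to the curvature.

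The bundle $E=\operatorname{ran}q$ has curvature $-\db q\,\partial_wq\ge-\rho$. Let
\[
\Gamma(w)=\frac1\pi\Big(\ln\frac{|w|^2}{R^2}+1-\frac{|w|^2}{R^2}\Big)\quad\text{for }|w|\le R,\qquad \Gamma(w)=0\quad\text{otherwise}.
\]
Then $\Gamma\le0$ and $\int\Gamma=-R^2/2$. The convolution $\phi_0=\Gamma*\rho$ satisfies
\[
\partial_w\db\phi_0=\rho-\rho_R,\qquad -MR^2/2\le\phi_0\le0 .
\]
With the weight $\phi=|w|^2/h+\phi_0$, the curvature of $E$ is thus at least $1/h-\rho_R\ge\delta/h$.

For $g\in\cH^n$, the section $\db(qg)=(\db q)(1-q)g$ of $E$ has modulus at most $\sqrt M\,|(1-q)g|$. Hence there is a section $\xi$ of $E$ with $\db\xi=\db(qg)$ and
\[
\|\xi\|^2\le\frac{hM}{\delta}\,e^{MR^2/2}\,\|(1-q)g\|^2 .
\]
Now $qg-\xi$ lies in $W$, and it differs from $g$ by the orthogonal sum $(1-q)g+\xi$. Therefore
\begin{equation}\label{gap}
\langle g|Q|g\rangle\ge\gamma\operatorname{dist}(g,W)^2,\qquad
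\gamma^{-1}=1+\frac{hM}{\delta}\,e^{MR^2/2}.
\end{equation}
Consequently
\begin{equation}\label{riesz}
P[q]=\oint_{|z|=\gamma/2}\frac{dz}{2\pi i}\,(z-Q)^{-1}
\end{equation}
is regular, uniformly for fixed $M,R,\delta$. If $g$ is a polynomial, then $Pg$ lies in the domain of $w$, and $wPg\in W$. So $(1-P)[w,P]=0$, which is (\ref{bps}).
\medskip

The projector $P[q]$ determines $q$. To see this, fix $w_0$ and replace $\phi$ by $\phi-\ln(2h/\delta+|w-w_0|^2)$. The curvature is still at least $\delta/2h$. Take a smooth compactly supported section $s$ of $E$ which is holomorphic near $w_0$, and solve $\db\xi=\db s/(w-w_0)$ with the new weight. Then $s-(w-w_0)\xi$ belongs to $W$ and has the value $s(w_0)$ at $w_0$. Thus the values of $W$ fill every fibre of $E$.

The density threshold cannot be raised. Let $q$ be doubly periodic of rank one, and let the mean $\bar\rho$ of $\rho$ satisfy $h\bar\rho\ge1$. Then $\ln|T|^2-\bar\rho|w|^2$ is a periodic function plus a harmonic one. After multiplying $T$ by an entire function without zeros, $|T|^2$ is comparable to $e^{\bar\rho|w|^2}$. If $Tf\in\cH^n$, the entire function $f$ has $\int|f|^2d^2w<\infty$ and vanishes. Hence $W=0$.

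On the other hand, suppose that $r=1$ and $|T'|\le K_0|T|$. Then $\rho\le K_0^2$, and the divergence theorem gives $\rho_R\le K_0/R$. Such data are admissible for every $\theta$. They include
\begin{equation}\label{web}
T=\sum_j{\bf v}_j\,c_j(w)\,e^{b_jw},
\end{equation}
with linearly independent ${\bf v}_j\in\mathbb C^n$, arbitrary $b_j\in\mathbb C$ and polynomials $c_j$ without a common zero. For $r>1$ the same criterion applies to the exterior product of the columns of $T$. If all $b_j$ vanish, (\ref{web}) describes lumps. For constant $c_j$ it describes a web of waves, lying along the lines where the two largest $\Re(b_jw)$ agree and joined at resonant vertices, as for domain walls \cite{webs}. We have shown:

\begin{result}
For distinct poles $\mu_k$ in the upper half plane and admissible data $q_k$ of any ranks, the recursion (\ref{dress}) with $P_k=P[q_k]$ gives a global unitary solution of (\ref{eom}). Its symbol is smooth, with all derivatives bounded on $\mathbb R^{1,2}$. The map $q\mapsto P[q]$ is injective on admissible data, whereas it sends every doubly periodic rank-one datum with $h\bar\rho\ge1$ to zero. The data (\ref{web}) are admissible for all $\theta$.
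\end{result}

\section{A two-wave configuration}

We turn to the $U(2)$ solution of \cite{Bieling}. After moving its pole $-i$ to the upper half plane, the data are
\begin{equation}\label{two}
\mu_1=i,\quad T_1=\begin{pmatrix}-e^{b(x-iy)}\\1\end{pmatrix};\qquad
\mu_2=ip,\quad T_2=\begin{pmatrix}1\\e^{ib'x+\varepsilon(y+\nu t)}\end{pmatrix},
\end{equation}
where $b,b'>0$, $p>1$, $\varepsilon=\frac12b'(p+p^{-1})$ and $\nu=(p^2-1)/(p^2+1)$. The first wave is static, and the crossing recedes along it with speed $\nu$. Put $\lambda=(p-1)/(p+1)$ and $\sigma=1-\lambda^2$. Dressing with $\mu_2$ first gives
\begin{equation}\label{J2}
J^\dagger=(1-2\,G\cdot P_1)(1-2P_2),\qquad G=1-(1+\lambda)P_2,\qquad G^2=1-\sigma P_2 .
\end{equation}
The outgoing wave $J_\infty$ results from replacing $P_2$ by $\Pi=\diag(0,1)$. In the commutative model $J-J_\infty={\cal O}(e^{-\varepsilon\nu t})$ at each point. We shall determine the decay for large $\theta$, measured in a fixed Gaussian wave packet $\omega\in\cH$, for example a coherent state.
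\medskip

Conjugate all operators by $\diag(e^{iby/2},e^{-iby/2})$. This takes Gaussians to Gaussians and turns $\operatorname{ran}P_1$ into $W=\{(-e^{bx}g,g)^T\}$. Introduce
\[
Y=(y+\nu t)/\theta,\qquad \ell=\nu t/\theta,\qquad k=\pi/2b ,
\]
and work in $L^2(dY)$, where $x=i\partial_Y$. In this representation $W$ depends on neither $\theta$ nor $t$. The entries of $P_2-\Pi$ are
\begin{equation}\label{P2}
\begin{gathered}
(P_2-\Pi)_{11}=\frac1{1+e^{2\varepsilon\theta(Y+b'/2)}},\qquad
(P_2-\Pi)_{22}=\frac{-1}{1+e^{2\varepsilon\theta(Y-b'/2)}},\\
(P_2)_{21}=(P_2)_{12}^\dagger=\tfrac12\,e^{-iby/2}\,e^{ib'x}\,\operatorname{sech}\big[\varepsilon\theta(Y+b'/2)\big]\,e^{-iby/2}.
\end{gathered}
\end{equation}

Let $V$ be the inclusion of $W$ in $\cH^2$. For a bounded operator $A\ge\lambda^2$ put $\cR[A]=V(V^\dagger AV)^{-1}V^\dagger$, so that $\|\cR[A]\|\le\lambda^{-2}$ and $G\cdot P_1=G\cR[G^2]G$. For $A_\infty=\diag(1,\lambda^2)$ we have
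\begin{equation}
\cR_\infty:=\cR[A_\infty]=\frac1{e^{2bx}+\lambda^2}\begin{pmatrix}e^{2bx}&-e^{bx}\\-e^{bx}&1\end{pmatrix}.
\end{equation}
With $\Delta=A-A_\infty$, the resolvent identity reads
\begin{equation}\label{res}
\cR_\infty-\cR[A]=\cR[A]\Delta\cR_\infty=\cR_\infty\big(\Delta-\Delta\cR[A]\Delta\big)\cR_\infty .
\end{equation}

Let $\omega_j=e_j\otimes\omega$ for $j=1,2$. The wave function of $\cR_\infty\omega_j$ is $\varphi_j(Y-\ell)$, where
\[
\varphi_j(Y)=\int\frac{dx}{\sqrt{2\pi}}\,e^{-ixY}\,\cR_\infty(x)\,e_j\,\omega(x).
\]
Shifting the contour to $\Im x=2k$, we cross one pole, at $x_*=b^{-1}\ln\lambda+ik$. Hence
\begin{equation}\label{mode}
\varphi_j(Y)=c_j\,\varphi(Y)+{\cal O}(e^{2kY}),\qquad \varphi(Y)=\begin{pmatrix}-i\lambda\\1\end{pmatrix}e^{-ix_*Y},
\end{equation}
and $c_j\ne0$ because a Gaussian has no complex zeros. Since $\varphi_j$ is bounded, also $|\varphi_j(Y)|\le Ce^{kY}$ on the whole line.

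Put $U(Y)=(1+e^{2kY})^{-1}$. By dominated convergence, $e^{-ix_*\ell}\,U(Y)\varphi_j(Y-\ell)$ tends to $c_jU\varphi$ in $L^2$ as $\ell\to\infty$. Suppose that $\Delta=UBU$, with $B$ bounded uniformly in $t$. Then (\ref{res}) gives
\begin{equation}\label{N}
\begin{gathered}
\langle\omega_j|\cR_\infty-\cR[A]|\omega_j\rangle=|c_j|^2\big(N[A]+o(1)\big)\,e^{-2k\ell}\qquad(t\to\infty),\\
N[A]=\langle U\varphi|\,B-BU\cR[A]UB\,|U\varphi\rangle .
\end{gathered}
\end{equation}

By (\ref{P2}) this applies to $A=G^2$ when $\varepsilon\theta\ge4k$, and $\|B\|$ is then bounded independently of $\theta$ and $t$. Let $\theta\to\infty$, with $t$ varying arbitrarily. The hyperbolic secant tends to zero almost everywhere. So $G^2$ tends strongly to $A_{b'/2}$, where
\[
A_a=1-\sigma\diag\big({\bf 1}_{Y<-a},\,{\bf 1}_{Y>a}\big),
\]
and the corresponding operators $B$ and $\cR$ converge strongly as well. Therefore
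\begin{equation}\label{Nlim}
N[G^2]\to N[A_{b'/2}]\qquad\text{as }\theta\to\infty,\text{ uniformly in }t .
\end{equation}
We show that this limit is positive by comparing it with $a=0$.
\medskip

First, $N[A_0]=0$. The matrix $\Lambda=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ maps $W$ onto $W^\perp$. For both $A=A_0$ and $A=A_\infty$ it satisfies $\Lambda A^{1/2}\Lambda^{-1}=\lambda A^{-1/2}$, so it maps $A^{1/2}W$ onto its orthogonal complement. It follows that the two diagonal entries of the projector $A^{1/2}\cR[A]A^{1/2}$ add up to $1$ in both cases. Take the expectation value in $\omega$ and subtract. The vectors $(A_0^{1/2}-A_\infty^{1/2})\omega_j$ decay like a Gaussian in $\ell$, so (\ref{N}) yields $(|c_1|^2+\lambda^2|c_2|^2)N[A_0]=0$.

Next let $a>0$ and $\Delta'=A_a-A_0=\sigma\diag({\bf 1}_{(-a,0)},{\bf 1}_{(0,a)})$. The operator
\[
H=(V^\dagger A_0V)^{-1/2}\,V^\dagger\Delta'V\,(V^\dagger A_0V)^{-1/2}
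\]
lies between $0$ and $\sigma/\lambda^2$, so $1-(1+H)^{-1}\ge\lambda^2H$. This means
$\cR[A_0]-\cR[A_a]\ge\lambda^2\cR[A_0]\Delta'\cR[A_0]$. Evaluating on $\omega_j$ and using (\ref{res}) and (\ref{N}), we obtain
\begin{equation}
N[A_a]\ge\lambda^2\,\big\|\Delta'^{1/2}(\varphi-\xi)\big\|^2,\qquad \xi=\cR[A_0](A_0-A_\infty)\varphi\in W .
\end{equation}
If the right side vanished, the second component $\xi_2$ would equal $e^{-ix_*Y}$ on $(0,a)$. But $\xi_2$ lies in the domain of $e^{bx}$, so it is the $L^2$ boundary value of a function holomorphic in $0<\Im Y<b$. It would then equal $e^{-ix_*Y}$ on the whole line, which is not square integrable. Hence $N[A_a]>0$.
\medskip

Finally, (\ref{P2}) gives $\|(P_2-\Pi)\omega_j\|={\cal O}(e^{-\varepsilon\theta\ell})={\cal O}(e^{-4k\ell})$. Inserting (\ref{N}) into (\ref{J2}), we find
\begin{equation}
\langle\omega_j|J^\dagger-J^\dagger_\infty|\omega_j\rangle
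=2(1-2\Pi_{jj})(A_\infty)_{jj}\,|c_j|^2\big(N[G^2]+o(1)\big)\,e^{-2k\ell}.
\end{equation}
For large $\theta$, (\ref{Nlim}) confines $N[G^2]$ between two positive constants. This proves:

\begin{result}
For all $b,b'>0$ and $p>1$ there is a $\theta_0$ with the following property. For $\theta>\theta_0$, every Gaussian wave packet $\omega$ and $j=1,2$, there are $C_1,C_2>0$ such that the solution (\ref{two}) obeys
\begin{equation}\label{rate}
C_1\,e^{-\pi\nu t/\theta b}\ \le\ \big|\langle\omega|(J-J_\infty)_{jj}|\omega\rangle\big|\ \le\ C_2\,e^{-\pi\nu t/\theta b}
\end{equation}
for all sufficiently large $t$.
\end{result}

The crossing is at distance $d=\nu t$, so the interaction has range $\theta b/\pi$, however thin the second wave may be. The factor $e^{-\pi d/\theta b}$ has vanishing Taylor series in $\theta$. Its exponent has a simple interpretation. The energy density found in \cite{Bieling} consists of two ridges a distance $\theta b$ apart, and $\pi/\theta b$ is the decay rate of the lowest Dirichlet mode of Laplace's equation in a strip of that width.

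\section{A three-wave configuration}

The basic resonance has $n=3$, one pole, $J^\dagger=\chi_{\mu,P}(0)$ and
\begin{equation}\label{three}
T=(T_0,T_1,T_2)^T,\qquad T_j=e^{b_jw},\qquad
\beta:=\frac h\pi\,\big|\Im\big[(\bar b_1-\bar b_0)(b_2-b_0)\big]\big|>0 .
\end{equation}
Three half-infinite waves meet at $w=0$. The parameter $\beta$ is proportional to $\theta$ and to the area of the triangle $b_0b_1b_2$. Let ${\cal K}$ be the Hilbert space of entire functions $f$ with finite norm $\|Tf\|$, and let $K$ be its reproducing kernel. Since $W=T{\cal K}$,
\begin{equation}\label{wick}
\langle w|P|w\rangle=\Omega(w)\,T(w)T(w)^\dagger,\qquad \Omega(w)=K(w,w)\,e^{-|w|^2/h}.
\end{equation}
In the commutative model the corresponding factor is $1/|T|^2$.
\medskip

Let $S(s)=S_{\sqrt\beta}(\sqrt\beta\,s)$, where $S_b$ is the double sine function of \cite[App.~B]{PT}. We need the following known properties. $S$ is meromorphic with poles at $-j-j'/\beta$ for integers $j,j'\ge0$. Its residue at $0$ is $1/(2\pi\sqrt\beta)$, and
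\begin{equation}\label{S}
S(s+1)=2\sin(\pi\beta s)S(s),\qquad S(s+\tfrac1\beta)=2\sin(\pi s)S(s),\qquad S(s)S(1+\tfrac1\beta-s)=1 .
\end{equation}
In particular $S(s)S(1-s)=1/(2\sin\pi s)$. In vertical strips, away from the poles,
\begin{equation}\label{Sbound}
|S(\sigma+i\tau)|\le C\exp\big[-\pi|\tau|\big(\tfrac{1+\beta}2-\beta\sigma\big)\big].
\end{equation}
We claim that
\begin{equation}\label{Omega}
\Omega(w)=4\pi^2\sqrt\beta\int\frac{ds_1\,ds_2}{(2\pi i)^2}\ E(s)\prod_{j=0}^2S(s_j)\,|T_j(w)|^{-2s_j},\qquad
E(s)=e^{-\frac h2\sum_{j<l}|b_j-b_l|^2s_js_l},
\end{equation}
where $s_0=1-s_1-s_2$ and the contours are vertical lines with all $\Re s_j>0$. For $s_j=\sigma_j+i\tau_j$ the modulus of $E$ is proportional to $\exp(-\frac h2|\sum_j\tau_jb_j|^2)$. This Gaussian is nondegenerate because $\beta>0$, and it justifies all contour shifts below.
\medskip

Both sides of (\ref{Omega}) transform alike under a rescaling of $w$, under $T\to e^{cw}T$ and under permutations of the $b_j$. So we may assume $h=1$, $b_0=0$ and $\Im\bar b_1b_2=\pi\beta$. Put $B(s)=s_1b_1+s_2b_2$, $\tilde B(s)=s_1\bar b_1+s_2\bar b_2$ and
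\begin{equation}
\begin{gathered}
I(s_1,s_2)=\exp\Big[-Bw-\tilde B\bar z+\tfrac12B\tilde B-\tfrac12\big(s_1|b_1|^2+s_2|b_2|^2\big)\Big],\\
K'(w,z)=4\pi^2\sqrt\beta\ e^{w\bar z}\int\frac{ds_1\,ds_2}{(2\pi i)^2}\,S(s_0)S(s_1)S(s_2)\,I(s_1,s_2).
\end{gathered}
\end{equation}
Formula (\ref{Omega}) follows from $K'=K$ at $z=w$. We prove $K'=K$ in three steps.

First, $K'(\cdot,z)\in{\cal K}$. From $\|e^{cw}\|=e^{|c|^2/2}$ we get
\[
\|T_j\,e^{w\bar z}I\|\le C\exp\big(|b_j-B(\sigma)|\,|B(\tau)|\big),
\]
with $C$ independent of $\tau$; the terms quadratic in $\tau$ and those bilinear in $\tau$ and $z$ cancel. Since $\sum_l\tau_l=0$, we have $\sum_l|\tau_l|=2\max_l|\tau_l|$, and (\ref{Sbound}) gives $|S(s_0)S(s_1)S(s_2)|\le Ce^{-\pi\max|\tau_l|}$. If $\sigma_j$ is chosen close to $1$, then $|b_j-B(\sigma)|$ is small, and the integral for $T_jK'(\cdot,z)$ converges in $\cH$. As $K'$ does not depend on $\sigma$, this can be done for each $j$.

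Second, exponentials span a dense subspace of ${\cal K}$. For $f\in{\cal K}$ and $\frac12\le r<1$ put $f_r(w)=f(rw)$. Completing the square and rescaling, we find
\[
\|T_jf_r\|^2\le C\int d^2w\,|f|^2e^{-|w-r\bar b_j|^2}\le C'\int d^2w\,|f|^2\,(1+|T_j|^2)\,e^{-|w|^2}.
\]
So $f_r$ is bounded in ${\cal K}$ and tends weakly to $f$ as $r\to1$. Each $f_r$ lies in the Fock space with weight $e^{-r^2|w|^2}$. That space embeds continuously in ${\cal K}$, and its reproducing kernels are exponentials. This gives the density.

Third, we check the reproducing property on exponentials. It reads
\begin{equation}\label{diff}
e^{-w\bar z}\sum_{j=0}^2e^{b_jw+|b_j|^2}K'(w+\bar b_j,z)=1 .
\end{equation}
In the terms $j=1$ and $j=2$, the function $I$ is replaced by $e^{-i\pi\beta s_2}I(s_1-1,s_2)$ and $e^{i\pi\beta s_1}I(s_1,s_2-1)$, respectively. Shift the integration variables and use (\ref{S}). The three integrands become $2S(s_1)S(s_2)S(-s_1-s_2)I(s_1,s_2)$ times
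\[
-\sin\pi\beta(s_1+s_2),\qquad e^{-i\pi\beta s_2}\sin\pi\beta s_1,\qquad e^{i\pi\beta s_1}\sin\pi\beta s_2 .
\]
Their contours can be placed at $(\Re s_1,\Re s_2)=(\epsilon,\epsilon)$, $(-2\epsilon,\epsilon)$ and $(\epsilon,-2\epsilon)$, with small $\epsilon>0$. The three factors add up to zero. When the last two contours are moved to the first, only the pole at $s_1+s_2=0$ is crossed. The left side of (\ref{diff}) therefore equals
\[
\Big(\int_{\Re s=\epsilon}-\int_{\Re s=-\epsilon}\Big)\frac{ds}{2\pi i}\,\frac{\pi}{\sin\pi s}\,e^{-i\pi\beta s}I(-s,s)=I(0,0)=1 .
\]
This completes the proof of (\ref{Omega}).
\medskip

Now follow the wave that separates the regions where $T_0$ and $T_1$ dominate. Thus $\eta=\ln|T_1/T_0|^2$ is fixed and $L=\ln|T_0T_1/T_2^2|\to\infty$. With $s_2=s$ and $s_{0,1}=\frac{1-s}2\mp r$, formula (\ref{Omega}) becomes
\begin{equation}
|T_0T_1|\,\Omega=4\pi^2\sqrt\beta\int\frac{ds}{2\pi i}\,S(s)\,e^{sL}F(s,\eta),\qquad
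F(s,\eta)=\int_{i\mathbb R}\frac{dr}{2\pi i}\,S(s_0)S(s_1)\,E\,e^{-r\eta}.
\end{equation}
The function $F$ is holomorphic for $\Re s<1$, so we may move the contour to the left across the poles of $S$. The pole $s=0$ gives the limit $2\pi F(0,\eta)$, which by section 6 belongs to the isolated wave. The next pole is at $-\min(1,1/\beta)$. It is double for $\beta=1$, and its principal part follows from (\ref{S}).

At $s=-1/\beta$ we have $S(s_0)S(s_1)=1$, so $F(-1/\beta,\eta)$ is a strictly positive Gaussian in $\eta$. The function $F(-1,\eta)$ is the Fourier transform of a nonzero function and does not vanish identically. We arrive at:

\begin{result}
For every $\theta$ the three-wave junction (\ref{three}) is given by (\ref{wick}) and (\ref{Omega}). As $L\to\infty$ at fixed $\eta$,
\begin{equation}\label{trans}
2\pi F(0,\eta)-|T_0T_1|\,\Omega=
\begin{cases}
\Big[\dfrac{\pi F(-1,\eta)}{\sin\pi\beta}+o(1)\Big]\,e^{-L},&\beta<1,\\[3mm]
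\big[F(-1,\eta)+o(1)\big]\,L\,e^{-L},&\beta=1,\\[2mm]
\Big[\dfrac{\pi F(-1/\beta,\eta)}{\sin(\pi/\beta)}+o(1)\Big]\,e^{-L/\beta},&\beta>1 .
\end{cases}
\end{equation}
The $2\times2$ block of $\langle w|P|w\rangle$ which carries the wave thus relaxes at the commutative rate for $\beta<1$, and at a strictly smaller rate, proportional to $1/\theta$, for $\beta>1$.
\end{result}

For a static junction we have $\mu=i$ and $h=2\theta$. Then $L/\beta=\pi d/(\theta|b_1-b_0|)+\text{const}$, where $d$ is the distance along the wave. This is the exponent of (\ref{rate}), obtained here by an independent method.

\section{Large time factorization}

We return to the general solutions of section 3. Fix $\theta$, the poles and the constants in (\ref{adm}). Let $J$ and $J'$ be built from admissible data $q_k$ and $q_k'$. Factorization will follow from the estimate
\begin{equation}\label{loc}
\big|\partial^\alpha(J-J')_\star(t,X)\big|\le C_\alpha\sum_{k=1}^m\int d^2X'\,e^{-\kappa|X-X'|}\,\big|q_k-q'_k\big|(t,X'),
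\end{equation}
valid for every spacetime derivative $\partial^\alpha$, with $\kappa>0$ and $C_\alpha$ independent of $t$, $X$ and the data.

To prove it, note that (\ref{dot}), (\ref{dress}) and (\ref{riesz}) express $J$ through the Toeplitz operators $Q_k$ by sums, products, uniformly bounded inverses and contour integrals. By the resolvent identity, $J-J'$ is a finite sum of contour integrals of terms $F(Q_k-Q_k')F'$ with uniformly regular $F,F'$. Now $\partial_tQ_k$ is a constant linear combination of $\partial_xQ_k$ and $\partial_yQ_k$. So the derivatives of $J-J'$ have the same form, with spatial derivatives acting on $Q_k-Q_k'$.

Insert (\ref{Q}), and let $X'$ be the point with coordinate $w_k$. A derivative of $|w_k\rangle\langle w_k|$ is a finite sum of operators $|\xi\rangle\langle\xi'|$, where $\xi,\xi'$ are fixed oscillator states translated to $X'$. Passing to matrix entries, we must estimate the symbol of $F|\xi\rangle\langle\xi'|F'$ at $X$. It equals $2\langle F'^\dagger\xi'|{\cal I}_X|F\xi\rangle$, where ${\cal I}_X$ is the unitary point reflection at $X$.

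Let $Z$ be the affine function of $x,y$ which vanishes at $X$ and has unit gradient pointing towards $X'$. Since ${\cal I}_XZ=-Z{\cal I}_X$,
\[
\big|\langle F'^\dagger\xi'|{\cal I}_X|F\xi\rangle\big|
\le\|e^{-\kappa Z/2}F'^\dagger\xi'\|\,\|e^{-\kappa Z/2}F\xi\|
\le C\,\|e^{-\kappa Z/2}\xi'\|\,\|e^{-\kappa Z/2}\xi\|
\le C'e^{-\kappa|X-X'|}.
\]
The middle step holds for small $\kappa$ by uniform regularity. Truncations of the integral (\ref{Q}) to large discs converge weakly with bounded norms, as do their derivatives. The symbols therefore converge as distributions, and we may integrate the last bound over $X'$. This proves (\ref{loc}).
\medskip

The estimate shows that $J$ is a deformation of the commutative solution $J^0$ with the same data. Measure $t,x,y$ in units of $\sqrt\theta$. The noncommutativity becomes $1$, and the data acquire Lipschitz constants ${\cal O}(\sqrt\theta)$. For small $\theta$ they obey (\ref{adm}) with fixed constants. Take for $q_k'$ the constant value of $q_k$ at a given point. Then $J'$ is the value of $J^0$ there, so (\ref{loc}) gives $J_\star-J^0={\cal O}(\sqrt\theta)$ uniformly on $\mathbb R^{1,2}$.

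Next let $q'_k$ be constant for all $k\ne l$. These data give a matrix $\Psi(\zeta)$ through (\ref{dress}), which depends on neither the point nor $\theta$. We may dress with $\mu_l$ last. By (\ref{cov}),
\begin{equation}\label{fact}
J'^\dagger=\Big(1-\frac{\mu_l-\bar\mu_l}{\mu_l}\,P\big[\Psi(\bar\mu_l)\cdot q'_l\big]\Big)\,\Psi(0).
\end{equation}
The commutative formula is the same, with $P[q]$ replaced by $q$. Condition (\ref{adm}) is preserved by translations and by locally uniform limits of holomorphic data. Dominated convergence in (\ref{loc}) now gives:

\begin{result}
The solutions of Result 1 obey (\ref{loc}) and tend uniformly to the commutative solutions as $\theta\to0$. Suppose that, along a sequence of spacetime translations, $q_l$ tends to $q_l'$ and all other $q_k$ tend to constants, locally uniformly. Then, at fixed $\theta$, the translates of $J_\star$ tend to $J'_\star$ of (\ref{fact}), locally uniformly with all derivatives. The asymptotic datum $\Psi(\bar\mu_l)\cdot q_l'$ and the unitary factor $\Psi(0)$ are those of the commutative solution.
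\end{result}

Thus the changes of position, phase and polarization in such collisions of waves, webs and lumps are independent of $\theta$. For webs, given by (\ref{web}) with constant $c_j$, the convergence is exponential. Form $q'_k$ by keeping two terms of $T_l$ and one term of every other $T_k$. Suppose that at $(t,X)$ the real part of each retained exponent exceeds those omitted from the same $T_k$ by $D$. Then $|q_k-q_k'|\le C\min(1,e^{-D+C|X-X'|})$, and (\ref{loc}) is ${\cal O}(e^{-\kappa'D})$ for some $\kappa'>0$.

As a check, take $T_k=(1,e^{b_kw_k})^T$. Then $\Psi$ is diagonal, and away from the other waves the $l$-th wave has the datum
\begin{equation}
\Big(1,\ e^{b_lw_l}\prod_{k\ne l}\Big(\frac{\bar\mu_l-\bar\mu_k}{\bar\mu_l-\mu_k}\Big)^{\operatorname{sign}\Re(b_kw_k)}\Big)^T .
\end{equation}
For two imaginary poles this reproduces the phase shifts of \cite{Leese,Bieling,GIL}. On the other hand, $\kappa$ cannot be chosen independently of $\theta$. Applying (\ref{loc}) to (\ref{two}) with $q_1'=q_1$ and $q_2'=\Pi$, and comparing with (\ref{rate}), we see that $\kappa\le\pi/\theta b$ for large $\theta$.

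\section{Conclusion}

We have deformed the simple-pole solutions of the modified $U(n)$ sigma model to finite $\theta$ under a density condition, and proved that the deformation is exponentially local and preserves the scattering data. This extends the two-wave result of \cite{Bieling} to any number of waves, lumps and resonant webs. The range of the interaction is not preserved. In the two configurations studied in detail it equals $\theta|b|/\pi$ for a static wave $e^{bw}$ at large $\theta$, and for the three-wave junction this regime begins exactly at $\beta=1$.
\medskip

Some questions remain open. Our argument gives no explicit value of $\theta_0$ for the two-wave solution. We have also not treated poles of higher order, which produce right-angle scattering of lumps \cite{LP2}. For these one would need a version of the gap (\ref{gap}) that is uniform in time.

\end{document}
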